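\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Global stabilization of stratified flows]{Global stabilization of stratified flows for the non-homogeneous Navier--Stokes equations with density-dependent viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an incompressible fluid under gravity in a two or three dimensional channel. Its density is only bounded above and below, and its viscosity is an arbitrary smooth positive function of the density. The control acts in one arbitrarily short section of the channel. If the wall has a positive slip length, however small, we prove that every smooth stratified Poiseuille flow can be stabilized at any exponential rate by a feedback with finite dimensional range. This holds for initial states of any size and for every weak solution in the sense of P.-L.~Lions. Every other parallel equilibrium, for instance a heavy fluid at rest above a light one, can be made to attract all weak solutions. With no-slip walls, the homogeneous Poiseuille flow is globally stabilized up to an arbitrarily small error. The main step is valid in any smooth bounded domain: one scalar open-loop control washes out an arbitrary mixture, up to an arbitrarily small remainder, in an arbitrarily short time.
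\end{abstract}
\maketitle

\section{Introduction}

\subsection{Settings of the problem}
We study the stabilization of a fluid whose density and viscosity vary in space, such as a mixture of several liquids, flowing through a straight channel. Let $d\in\{2,3\}$ and let $S\subset\R^{d-1}$ be a smooth bounded connected open set. With $\T=\R/L\mathbb Z$ and a nonempty open arc $I\subset\T$, we set
\[
\Omega=\T\times S,\qquad \Gamma=\partial\Omega,\qquad \omega=I\times S,\qquad x=(x_1,x').
\]
Thus $\Omega\setminus\overline\omega$ is a finite channel, and the control section $\omega$ joins its outlet to its inlet. The density $\rho$, the velocity $u$ and the pressure $p$ satisfy
\begin{equation}\label{NS}
\left\{\begin{array}{ll}
\partial_t\rho+\dv(\rho u)=0,\qquad \dv u=0&\text{in }\Omega,\\[1mm]
\rho(\partial_tu+u\cdot\nabla u)-\dv(2\mu(\rho)Du)+\nabla p=\rho\g+f&\text{in }\Omega,\\[1mm]
u\cdot n=0,\qquad [2\mu(\rho)Du\,n+\alpha u]_{\rm tan}=0&\text{on }\Gamma.
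\end{array}\right.
\end{equation}
Here $Du$ is the symmetric gradient, and the gravity $\g$ is a constant vector orthogonal to $e_1$. We fix bounds $0<\rho_*\le1\le\rho^*$ for the density and a positive function $\mu\in C^\infty([\rho_*,\rho^*])$. The friction coefficient $\alpha$ belongs to $(0,\infty]$, and $\alpha=\infty$ stands for the no-slip condition $u=0$.

A \emph{profile} is a measurable function $\bar\rho:S\to[\rho_*,\rho^*]$ which, if $\g\ne0$, depends only on $\g\cdot x$. No monotonicity is required. Profiles form a convex set, and those in $C^\infty(\overline S)$, called smooth, are dense in it for the $L^2$ norm.

We act in $\omega$ in two ways. We apply a force $f$ supported in $\omega$. At isolated times we also \emph{refill} the section with a smooth profile $\bar\rho$:
\begin{equation}\label{refill}
(\rho,u)\longmapsto(1_\omega\bar\rho+1_{\Omega\setminus\omega}\rho,\ u).
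\end{equation}
Refilling plays the role of the inflow condition on the density. In the finite channel $\Omega\setminus\overline\omega$ there is neither a control force nor a source, so the fluid there is controlled only through the two ends.

The targets are the parallel steady flows. For a profile $\bar\rho$ and $G\ge0$, let $V\in H^1(S)$ solve
\[
-\dv(\mu(\bar\rho)\nabla V)=G\ \text{ in }S,\qquad \mu(\bar\rho)\partial_nV+\alpha V=0\ \text{ on }\partial S,
\]
with $V=0$ on $\partial S$ if $\alpha=\infty$, and put
\[
X(\bar\rho,G)=(\bar\rho,\ V(x')e_1).
\]
Fix $b\in C_c^\infty(I)$ with mean value $1$ over $\T$. Both $(b(x_1)-1)e_1$ and $\bar\rho\g$ are gradients, so $X(\bar\rho,G)$ is a steady solution of \eqref{NS} for the \emph{pump force} $f=Gbe_1$. It depends continuously on $(\bar\rho,G)\in L^2\times\R$ in the $L^2$ norm. If $\bar\rho$ is smooth, so is $V$. If moreover $G>0$ and $\alpha<\infty$, then $V>0$ on $\overline S$ by the maximum principle and Hopf's lemma. For $\bar\rho=1$ we recover the Poiseuille flow, and for $G=0$ the hydrostatic equilibria.

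\subsection{Functional framework}
We write $\|\cdot\|$ for the norm of $L^2(\Omega)$, for pairs $(\rho,u)$ as well as for functions. Integrals with no domain indicated are over $\Omega$. Let
\[
H=\{u\in L^2(\Omega)^d:\ \dv u=0,\ u\cdot n=0\text{ on }\Gamma\},\qquad
a_\rho(u,\varphi)=\int2\mu(\rho)Du:D\varphi+\alpha\int_\Gamma u\cdot\varphi,
\]
and $\V=H\cap H^1$. If $\alpha=\infty$, we take $\V=H\cap H^1_0$ and omit the boundary integral. Korn's inequality gives
\begin{equation}\label{korn}
a_\rho(u,u)\ge c_0\|u\|_{H^1}^2\qquad(u\in\V,\ \rho_*\le\rho\le\rho^*).
\end{equation}

A \emph{weak solution} on $[t_0,t_1]$ is a pair $(\rho,u)$ such that $\rho\in C([t_0,t_1];L^2)$, $\rho_*\le\rho\le\rho^*$, $u\in L^2(t_0,t_1;\V)$ is weakly continuous in $H$, and
\begin{align}
\frac d{dt}\int\rho\psi&=\int\rho(\partial_t\psi+u\cdot\nabla\psi),\label{W1}\\
\frac d{dt}\int\rho u\cdot\varphi+a_\rho(u,\varphi)&=\int\rho u\cdot(\partial_t\varphi+u\cdot\nabla\varphi)+\int(\rho\g+f)\cdot\varphi,\label{W2}\\
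\frac12\frac d{dt}\int\rho|u|^2+a_\rho(u,u)&\le\int(\rho\g+f)\cdot u.\label{W3}
\end{align}
Here $\psi$ and $\varphi$ are smooth on $[t_0,t_1]\times\overline\Omega$, and $\varphi(t)\in\V$. Inequality \eqref{W3}, like those derived from it, is understood in integrated form on $[s,t]$, for $s=t_0$ and almost every $s$, and for every $t>s$.

Weak solutions exist for all initial data and all $f\in L^2$. For no-slip walls this is due to P.-L.~Lions \cite[Theorem 2.1]{Lions}; see also \cite[Chapter VI]{BF}. The Galerkin construction uses only \eqref{korn}, the compactness of $\V\subset H$ and the strong stability of the transport equation, so it applies to the present geometry and wall condition. Uniqueness is not known, even for $d=2$. Our statements concern \emph{all} weak solutions, and the proofs use only \eqref{W1}--\eqref{W3} and the following two consequences.

First, by the renormalization property \cite{DL}, \cite[Theorem VI.1.3]{BF}, \eqref{W1} holds with $\rho$ replaced by any continuous function of $\rho$. Second, let $v$ be smooth with $v(t)\in\V$. Combining \eqref{W3}, \eqref{W2} with $\varphi=v$, and \eqref{W1} with $\psi=|v|^2/2$ gives the relative energy inequality
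\begin{equation}\label{rel}
\frac12\frac d{dt}\int\rho|u-v|^2+a_\rho(u,u-v)\le\int\big(f+\rho\g-\rho\,\partial_tv-\rho\,u\cdot\nabla v\big)\cdot(u-v).
\end{equation}

Our feedbacks are sampled. A \emph{control law} prescribes times $0=t_0<t_1<\cdots$ with no accumulation point, the refills performed at these times, and the force on $(t_k,t_{k+1})$ as a function of the state at $t_k$. A \emph{closed-loop solution} is any concatenation of weak solutions that obeys these rules. Its value at $t_k$ is the one after the refill.

\subsection{The main results}
Given a target $(\rho_s,v_s)=X(\rho_s,G)$, we write $z=(\rho-\rho_s,u-v_s)$.

\begin{thm}\label{main}
Let $\alpha<\infty$, let $\rho_s$ be a smooth profile, and let $G>0$ and $\beta>0$. There exist a finite dimensional space $\mathcal F$ of smooth forces supported in $\omega$ and a nondecreasing function $C(\cdot)$ with the following property. For every $R>0$ there is a control law with forces in $\mathcal F$ such that every closed-loop solution with $\|z(0)\|\le R$ satisfies
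\[
\|z(t)\|\le C(R)\,R\,e^{-\beta t}\qquad(t\ge0).
\]
\end{thm}

There is no restriction on the Reynolds number, on gravity, on the ratios of densities and viscosities, or on the data. After a finite time, which is zero for small $R$, the law is a fixed feedback:
\begin{equation}\label{law}
f(kh+t)=Gbe_1+\big(Kz(kh)\big)(t)\quad(0<t<h),\qquad\text{refill with $\rho_s$ at time }(k+1)h.
\end{equation}
Here $h>0$ and $K$ is a linear operator of finite rank.

The next result reaches the remaining parallel equilibria: discontinuous profiles, and fluids at rest.

\begin{thm}\label{all}
Let $\alpha<\infty$, let $\rho_s$ be any profile and let $G\ge0$. For every $R>0$ there is a control law such that
\[
\|z(t)\|+\|f(t)-Gbe_1\|_{L^\infty}\longrightarrow0\qquad(t\to\infty),
\]
uniformly over all closed-loop solutions with $\|z(0)\|\le R$. If $\rho_s$ is smooth, the laws can be chosen so that also $\sup_t\|z(t)\|\to0$ uniformly as $R\to0$.
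\end{thm}

In particular, a smooth equilibrium with heavy fluid above light fluid can be made globally asymptotically stable, by a force that tends to zero. In this sense the Rayleigh--Taylor instability is suppressed from a single section of the channel.

For no-slip walls we prove the following.

\begin{thm}\label{noslip}
Let $\alpha=\infty$, $\rho_s=1$ and $G>0$. There is a finite dimensional space $\mathcal F$ of smooth forces supported in $\omega$ with the following property. For all $R,\eps>0$ there are a time $T$ and a control law with forces in $\mathcal F$ such that every closed-loop solution with $\|z(0)\|\le R$ satisfies $\|z(t)\|\le\eps$ for all $t\ge T$.
\end{thm}

These three theorems rest on a fourth, which needs no feedback and no particular geometry.

\begin{thm}\label{wash}
Let $(\Omega,\omega)$ be as above, or let $\Omega\subset\R^d$ be any smooth bounded connected open set and $\omega\subset\Omega$ any nonempty open set. Let $\alpha\in(0,\infty]$. There is a smooth field $F$ supported in $\omega$ with the following property. For all $R,\eps,T>0$ there are times $0=t_0<\dots<t_n<T$ and a smooth scalar function $A$ on $[0,t_n]$ such that every solution with
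\[
\|u(0)\|\le R,\qquad f=A(t)F(x),\qquad\text{refills with density $1$ at }t_0,\dots,t_n,
\]
satisfies $\|\rho(t_n)-1\|\le\eps$. The velocities of these solutions are uniformly bounded in $L^\infty(0,t_n;H)$. The control does not depend on $\rho(0)$ or on $\alpha$, and it depends on $\mu$ only through $\max\mu$.
\end{thm}

\subsection{Comments on the wall condition and on the control}
At a no-slip wall the fluid does not move. As we recall in Section~\ref{further}, this rules out exponential convergence of the density for regular flows, unless the density is already correct near the wall. One must therefore restrict the data, allow some slip, or accept slower or approximate convergence. Mitra \cite{Mitra} takes the first option, Theorems \ref{main} and \ref{all} the second, and Theorem \ref{noslip} the third. Slip is also the usual way to let the contact line between two liquids move \cite{HS}.

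When $\rho_s=1$, all our refills use the density $1$, so only the force has to be designed. Our theorems do not contain the result of \cite{Mitra} as a special case: that result uses the inlet alone and gives convergence in stronger norms.

\subsection{Strategy}
(i) Section~\ref{linear} treats the linearization at a smooth flow with $G>0$. Since $V>0$, every particle is eventually refilled, and this makes a power of the period map compact. The Hautus test then reduces to a unique continuation property, which we prove by Fourier series in $x_1$.

(ii) Section~\ref{density} proves Theorem~\ref{wash}. With constant viscosity and no gravity one could push the fluid slowly, because a creeping flow does not feel the density. With variable viscosity a creeping flow depends on the mixture at leading order, and nothing is known about its streamlines.

We go to the opposite regime and make the speed grow exponentially with the distance travelled. In suitable variables this creates a strong linear friction, which dominates viscosity, gravity and convection. Heavy fluid then lags behind the reference flow, but the energy inequality shows that on average it still moves forward. The key is the elementary inequality \eqref{key}.

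(iii) In Section~\ref{final} we pass from the linearized equations to weak solutions by a compactness argument. A perturbation of the density that is small in $L^2$ may oscillate or concentrate, and it then perturbs the viscous stress at first order. We show that the corresponding defect of compactness is carried into $\omega$, where it is erased.

(iv) After washing, the fluid relaxes to a slow homogeneous flow. We then follow a path of steady flows to the target. For Theorem~\ref{all} the path is infinite and reaches the target only in the limit.

\subsection{Bibliographical comments}
The closest work is Mitra's \cite{Mitra}. It stabilizes the homogeneous Poiseuille flow in a two dimensional no-slip channel by a finite dimensional inlet feedback. The viscosity is constant and there is no gravity. The perturbation is small in $L^\infty\times H^1$, and that of the density is supported away from the walls. It answers a question of Badra, Ervedoza and Guerrero \cite{BEG}, who proved local exact controllability to smooth trajectories, again for constant viscosity, under a geometric condition on the flow.

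Optimal control is discussed in \cite{FC}, and the inviscid Boussinesq system in \cite{FSS}. For other models of multi-phase channel flow see \cite{Mun} and the recent preprint \cite{Krs} on Yih's interfacial instability \cite{Yih}. For homogeneous fluids, global controllability is proved in \cite{CMS} for slip walls, and in \cite{CMSZ} for no-slip walls with the help of a small distributed force. We know of no earlier global stabilization result for \eqref{NS} with variable viscosity. For the regularity theory of this system under a small variation of the viscosity we refer to \cite{Des}, and for the Rayleigh--Taylor instability to \cite{JJ}.

Several of our tools are classical.
\begin{itemize}
\item The reduction to finitely many unstable modes goes back to Triggiani \cite{Tri}; see \cite{RT,BT} for fluids.
\item Moving along a path of steady states is the quasi-static method of Coron and Tr\'elat \cite{CT}, applied to channel flow in \cite{VTC}.
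\item The use of large auxiliary flows, and of a vanishing auxiliary flow to stabilize a state of rest, comes from Coron's return method \cite{Coron,Coron99}.
\item Inequality \eqref{key} is akin to the arithmetic and harmonic mean bounds for composite conductors. Energy bounds for the mixing zones of Darcy flows appear in \cite{Otto,MO}.
\end{itemize}

\subsection{Outline}
Section~\ref{linear} is about the linearized equations, Section~\ref{density} about washing out the density, and Section~\ref{final} about the nonlinear system. Section~\ref{further} discusses no-slip walls and the questions left open.

\section{Stabilization of the linearized equations}\label{linear}

In this section we fix a smooth profile $\bar\rho$ and $G>0$, and we write $(\bar\rho,\bar v)=X(\bar\rho,G)$ with $\bar v=Ve_1$. If $\alpha=\infty$ we assume $\bar\rho=1$.

\subsection{The period map}
Set
\[
\mathfrak a(y,\varphi)=a_{\bar\rho}(y,\varphi)+\int\bar\rho\,(V\partial_1y+y\cdot\nabla\bar v)\cdot\varphi,\qquad
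\mathcal C\varphi=\g\cdot\varphi-2\mu'(\bar\rho)D\bar v:D\varphi .
\]
The linearized equations for $z=(\sigma,y)$ are
\begin{equation}\label{lin}
\left\{\begin{array}{l}
\partial_t\sigma+V\partial_1\sigma+y\cdot\nabla\bar\rho=0,\\[1mm]
\displaystyle\frac d{dt}\int\bar\rho\,y\cdot\varphi+\mathfrak a(y,\varphi)=\int\sigma\,\mathcal C\varphi+\int f\cdot\varphi\qquad(\varphi\in\V).
\end{array}\right.
\end{equation}
We work in $Z=L^2(\Omega)\times H$, with the scalar product $\int\sigma\sigma'+\int\bar\rho\,y\cdot y'$. The linearized refill is the orthogonal projection $\J(\sigma,y)=(1_{\Omega\setminus\omega}\sigma,y)$. If $\alpha=\infty$ we discard the density: then $\sigma=0$, $Z=H$ and $\J$ is the identity.

Since $\mathcal C$ is bounded from $\V$ to $L^2$, \eqref{korn} gives
\[
\frac d{dt}\Big(\|\sigma\|^2+\int\bar\rho|y|^2\Big)+c_0\|y\|_{H^1}^2\le C(\|z\|^2+\|f\|^2).
\]
Thus \eqref{lin} has a unique solution with $z\in C([0,h];Z)$ and $y\in L^2(0,h;\V)$, for any $h>0$. Applying Gr\"onwall's lemma on $[s,h]$ and averaging in $s$, we also get
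\begin{equation}\label{last}
\|z(h)\|^2\le C_h\int_0^h(\|z\|^2+\|f\|^2)\,dt .
\end{equation}

If $\alpha<\infty$, we fix $h>0$ and an integer $N_0$ such that $h\max V<|I|$ and $(N_0-1)h\min V\ge L$. Then, for every $x\in\overline\Omega$,
\begin{equation}\label{flush}
\text{among any $N_0$ consecutive points $x+jhV(x')e_1$, $j\in\mathbb Z$, one lies in $I\times\overline S$.}
\end{equation}
If $\alpha=\infty$, we take $h=1$ and $N_0=0$. The period map is
\[
\J z(h)=\M z(0)+\B f,\qquad z(0)\in Z,\quad f\in L^2((0,h)\times\omega)^d.
\]

\begin{lem}\label{compact}
The operator $\M^{N_0+1}$ is compact.
\end{lem}
\begin{proof}
Let $z^n(0)\rightharpoonup0$, and solve \eqref{lin} with $f=0$, applying $\J$ at times $h,2h,\dots$. By the Aubin--Lions lemma, $y^n\to0$ in $L^2(0,(N_0+1)h;H)$. By \eqref{flush}, every characteristic of $\partial_t+V\partial_1$ is refilled at one of the times $h,\dots,N_0h$. Integrating along characteristics gives
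\[
\|\sigma^n(t)\|\le C\int_0^t\|y^n\|\,ds\qquad(t\ge N_0h).
\]
Now \eqref{last}, applied on the last period, shows that $\M^{N_0+1}z^n(0)\to0$.
\end{proof}

\subsection{The stabilizability criterion}

\begin{lem}\label{hautus}
Let $q$ belong to the complexification of $Z$. If $\M^*q=\lambda q$ with $\lambda\ne0$, and $\B^*q=0$, then $q=0$.
\end{lem}
\begin{proof}
Let $(\theta,\xi)$ solve on $(0,h)$ the adjoint system
\begin{equation}\label{adj}
\partial_t\theta+V\partial_1\theta+\mathcal C\xi=0,\qquad
\frac d{dt}\int\bar\rho\,\xi\cdot\varphi=\mathfrak a(\varphi,\xi)+\int\theta\nabla\bar\rho\cdot\varphi\quad(\varphi\in\V),
\end{equation}
with $(\theta,\xi)(h)=\J q$. The assumptions mean that $(\theta,\xi)(0)=\lambda q$ and that $\xi=0$ in $(0,h)\times\omega$. Put $\Theta=\theta\nabla\bar\rho$. If $\alpha=\infty$, then $\Theta=0$ and only Step 2 is needed.

\emph{Step 1: $\Theta$ vanishes in $\omega$.} By the second equation, $\Theta$ is orthogonal to the divergence free test fields supported in $\omega$, so it is curl free there. Its first component is zero, hence $\partial_1\Theta=0$ in $\omega$. The first equation gives $(\partial_t+V\partial_1)\Theta=0$ in $\omega$, hence $\partial_t\Theta=0$ there. Since $\theta(h)=0$ in $\omega$, we obtain $\Theta=0$ in $[0,h]\times\omega$. In particular the refill does not affect $\Theta$, and
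\[
(\Theta,\xi)(0)=\lambda(\Theta,\xi)(h).
\]

\emph{Step 2: $\xi=0$.} Let $\kappa\in\mathbb C$ satisfy $e^{\kappa h}=\lambda$, and set $(\Theta_\kappa,\xi_\kappa)=\int_0^he^{\kappa t}(\Theta,\xi)\,dt$. When we integrate \eqref{adj} by parts in time, the boundary terms cancel, and we find
\[
(\kappa-V\partial_1)\Theta_\kappa=(\mathcal C\xi_\kappa)\nabla\bar\rho,\qquad
\kappa\int\bar\rho\,\xi_\kappa\cdot\varphi+\mathfrak a(\varphi,\xi_\kappa)+\int\Theta_\kappa\cdot\varphi=0 .
\]
The coefficients do not depend on $x_1$. Each Fourier component $(\Theta^k,\xi^k)$, proportional to $e^{ikx_1}$, therefore solves the same equations.

If $\alpha<\infty$, then $\min V>0$, and the first equation gives $\|\Theta^k\|\le C\|\xi^k\|_{H^1}/|k|$ for large $|k|$. Taking $\varphi=\overline{\xi^k}$ in the second equation and using \eqref{korn}, we get
\[
c_0\|\xi^k\|_{H^1}^2\le C_\kappa\|\xi^k\|_{H^1}\|\xi^k\|\le C_\kappa|k|^{-1}\|\xi^k\|_{H^1}^2 .
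\]
Hence $\xi^k=0$ for large $|k|$. So $\xi_\kappa$ is a trigonometric polynomial in $x_1$ that vanishes for $x_1\in I$, and it must be zero. As $\kappa$ varies, the $\xi_\kappa$ are all the Fourier coefficients in time of $e^{\kappa_0t}\xi$, where $\kappa_0$ is one admissible value. Thus $\xi=0$.

\emph{Step 3.} We now have $q=(\theta_0,0)$, and $\theta$ is freely transported. Therefore
\[
\lambda\theta_0(x)=(1_{\Omega\setminus\omega}\theta_0)(x+hV(x')e_1).
\]
Iterating this $N_0$ times and using \eqref{flush} gives $\theta_0=0$.
\end{proof}

\begin{prop}\label{feedback}
For every $r\in(0,1)$ there is a bounded linear operator $K$ on $Z$ such that
\[
\|(\M+\B K)^k\|\le Cr^k\qquad(k\ge0).
\]
Its range is spanned by finitely many products $\chi(t)g(x)$, with $\chi\in C_c^\infty(0,h)$ and $g\in C_c^\infty(\omega)^d$.
\end{prop}
\begin{proof}
By Lemma~\ref{compact}, the spectrum of $\M$ in $\{|\lambda|\ge r\}$ consists of finitely many eigenvalues of finite algebraic multiplicity. Let $\Pi$ be the corresponding real spectral projection. By Lemma~\ref{hautus} and the Hautus test \cite{Sontag}, the finite dimensional pair $(\M|_{\Pi Z},\Pi\B)$ is controllable.

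The products $\chi(t)g(x)$ span a dense set of inputs, so finitely many of them span a space $E$ such that $\Pi\B E$ is the whole range of $\Pi\B$. By pole placement there is $K_0:\Pi Z\to E$ for which $\M|_{\Pi Z}+\Pi\B K_0$ is nilpotent. With $K=K_0\Pi$, the operator $\M+\B K$ is block triangular, and its spectral radius is less than $r$.
\end{proof}

\section{Washing out the density}\label{density}

This section proves Theorem~\ref{wash}. We write $\sigma=\rho-1$. Constants $C$ depend only on $\Omega$, $\omega$, $\rho_*$ and $\rho^*$.

\subsection{Choice of the control}
We need a compact set $B\subset\overline\Omega$ and smooth functions $F,\phi,\chi$ on $\overline\Omega$ such that
\begin{equation}\label{choice}
\begin{gathered}
F=0\text{ outside }B,\qquad \chi\ge0,\quad\chi=1\text{ on }B,\quad\chi=0\text{ on }\Omega\setminus\omega,\\
\phi\ge0,\qquad v:=F-\nabla\phi\in H,\qquad v\ne0\text{ a.e. in }\Omega\setminus B .
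\end{gathered}
\end{equation}
In the channel we take $F=be_1$, $B=\operatorname{supp}b\times\overline S$ and $v=e_1$.

In a general domain, let $B\subset\omega$ be a closed ball and let $F$ be supported in $B$, with $\int F\ne0$. Let $\phi$ solve $\Delta\phi=\dv F$ and $\partial_n\phi=0$. Then $\phi$ is harmonic in the connected set $\Omega\setminus B$. It is not constant there, since otherwise $\int\nabla\phi=0$ and $0=\int v=\int F$. By analyticity, $v\ne0$ a.e. in $\Omega\setminus B$.

Let $\delta>0$ be small. Choose a divergence free field $v_\delta\in C_c^\infty(\Omega)^d$ with $\|v-v_\delta\|\le\delta$. Let $0<\eta\le\min(\delta^3,T)$ be a second parameter, chosen below. With $U_0=\max(1,R)$, define for $0\le t<\eta/U_0$
\[
U(t)=\frac{U_0}{1-U_0t/\eta},\qquad \tau(t)=\int_0^tU\,ds=\eta\log\frac{U(t)}{U_0}.
\]
Then $U'=U^2/\eta$, and $\tau$ ranges over $[0,\infty)$. We apply the force $f=U'(t)F$. We refill at the times when
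\[
\tau=\tau_k:=k\delta^2,\qquad 0\le k\le n:=\lceil\delta^{-3}\rceil,
\]
and we stop at $\tau_n$. The total duration is less than $T$.

\subsection{The energy in the accelerated variables}
Put
\[
\tilde u=u/U,\qquad w=\tilde u-v_\delta,\qquad e=\int\rho|w|^2 .
\]
We use \eqref{rel} with the field $Uv_\delta$. Since $w\in H$, we have $\int F\cdot w=\int v\cdot w$. Moreover $a_\rho(w+v_\delta,w)\ge-\frac14a_\rho(v_\delta,v_\delta)$. Dividing by $UU'=U^3/\eta$, we obtain
\[
\frac\eta2\frac{de}{d\tau}+e\le\int(v-\rho v_\delta)\cdot w-\eta\int\rho\,(\tilde u\cdot\nabla v_\delta)\cdot w+\frac\eta{U^2}\int\rho\g\cdot w+\frac\eta{4U}a_\rho(v_\delta,v_\delta).
\]
As $U\ge1$, the last three terms are at most $C_\delta\eta(1+e)$. The constant $C_\delta$ depends also on $\delta$, $|\g|$ and $\max\mu$. We fix $\eta$ so that $C_\delta\eta\le\delta$. Writing $v-\rho v_\delta=-\sigma v+\rho(v-v_\delta)$, we arrive at
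\begin{equation}\label{damped}
\frac\eta2\frac{de}{d\tau}+\int\big(\rho|w|^2+\sigma\,v\cdot w\big)\le C\delta(1+e)
\end{equation}
on each interval $J_k=(\tau_k,\tau_{k+1})$.

For small $\delta$, \eqref{damped} implies $\eta\,de/d\tau+e\le C$. A refill multiplies $e$ by at most $1/\rho_*$, while $e^{-|J_k|/\eta}\le e^{-1/\delta}\le\rho_*/2$. Also $e(0)\le C$, because $U_0\ge R$. By induction on $k$,
\begin{equation}\label{bounded}
e\le C\quad\text{and}\quad\|\tilde u\|\le C\qquad\text{on }[0,\tau_n].
\end{equation}
This proves the bound on the velocity. Integrating \eqref{damped} and using $\eta\le\delta^3$, we now get
\begin{equation}\label{darcy}
\int_{J_k}\int\big(\rho|w|^2+\sigma\,v\cdot w\big)\,d\tau\le C\delta^3 .
\end{equation}

\subsection{The mixture moves forward}
We claim that, pointwise,
\begin{equation}\label{key}
|\sigma|\,v\cdot(v+w)\ \ge\ \frac{|\sigma||v|^2}{\rho^*}-\big(\rho|w|^2+\sigma\,v\cdot w\big).
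\end{equation}
Indeed, with $\sigma_+=\max(\sigma,0)$,
\[
|\sigma|\,v\cdot w+\rho|w|^2+\sigma\,v\cdot w=\rho|w|^2+2\sigma_+v\cdot w\ge-\frac{\sigma_+^2}{\rho}|v|^2 .
\]
The quantity $|\sigma|-\sigma_+^2/\rho$ equals $\sigma/\rho$ if $\sigma\ge0$, and $|\sigma|$ otherwise. In both cases it is at least $|\sigma|/\rho^*$, which proves \eqref{key}. Combining \eqref{key}, \eqref{darcy} and $\|\tilde u-(v+w)\|\le\delta$ gives
\begin{equation}\label{drift}
\int_{J_k}\int|\sigma|\,v\cdot\tilde u\,d\tau\ge\frac1{\rho^*}\int_{J_k}\int|\sigma||v|^2\,d\tau-C\delta^3 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{wash}]
By renormalization, $\partial_\tau|\sigma|+\dv(|\sigma|\tilde u)=0$ on $J_k$. At time $\tau_k$ we have $\sigma=0$ in $\omega$. Testing with $\chi$ and using \eqref{bounded}, we find that on $J_k$
\begin{equation}\label{nearB}
\int_B|\sigma|\le C\delta^2,\qquad\text{and hence}\qquad\int|\sigma||F||\tilde u|\le C\delta .
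\end{equation}
Let $\Lambda=\int|\sigma|\phi$. This quantity is nonnegative and does not increase at a refill. On $J_k$ it satisfies
\[
\frac{d\Lambda}{d\tau}=\int|\sigma|\,\tilde u\cdot(F-v).
\]
By \eqref{drift} and \eqref{nearB},
\[
\Lambda(\tau_{k+1})-\Lambda(\tau_k)\le-\frac1{\rho^*}\int_{J_k}\int|\sigma||v|^2\,d\tau+C\delta^3 .
\]
We sum over $k<n$. Since $n\delta^3\le2$ and $\tau_n\ge1/\delta$, there is $\tau<\tau_n$ at which $\int|\sigma||v|^2\le C\delta$. At that time, for every $\kappa>0$,
\[
\int|\sigma|\le C\delta^2+C\kappa^{-2}\delta+C\,\big|\{x\in\Omega\setminus B:\ |v(x)|<\kappa\}\big| .
\]
By \eqref{choice}, the right-hand side can be made as small as we wish by choosing first $\kappa$ and then $\delta$. Finally, $\int|\sigma|$ is nonincreasing in time and $\|\sigma\|^2\le C\int|\sigma|$.
\end{proof}

\section{Stabilization of the nonlinear system}\label{final}

\subsection{Local stabilization of weak solutions}
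Let $(\bar\rho,G)$, $h$ and $N_0$ be as in Section~\ref{linear}, and let $\beta>0$. Take $K$ from Proposition~\ref{feedback}, with some $r<e^{-\beta h}$. We shall use this same operator around nearby equilibria.

Let $\tilde\rho$ be a smooth profile, equal to $1$ if $\alpha=\infty$, and let $\tilde G>0$. Put
\[
(\tilde\rho,\tilde v)=X(\tilde\rho,\tilde G),\qquad z=(\sigma,y)=(\rho-\tilde\rho,\ u-\tilde v).
\]
Consider the law \eqref{law} with $(\tilde\rho,\tilde G)$ in place of $(\rho_s,G)$. If $\alpha=\infty$, $K$ acts on $y$ only.

\begin{prop}\label{local}
There are $N\in\mathbb N$ with $e^{-\beta Nh}\le\frac12$, and $\delta,C>0$, such that the following holds whenever $\|\tilde\rho-\bar\rho\|_{C^2}+|\tilde G-G|\le\delta$. Every closed-loop solution satisfies $\|z(t)\|\le C\|z(0)\|$ on $[0,Nh]$. Moreover:
\begin{itemize}
\item[(i)] if $\alpha<\infty$ and $\|z(0)\|\le\delta$, then $\|z(Nh)\|\le e^{-\beta Nh}\|z(0)\|$;
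\item[(ii)] if $\alpha=\infty$, $\|y(0)\|\le\eps\le\delta$ and $\|\sigma(0)\|\le\delta\eps$, then $\|y(Nh)\|\le\eps/2$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: a priori bounds.} Let $f'=f-\tilde Gbe_1$ be the feedback part of the force. Between refills, \eqref{W1} and renormalization give
\begin{equation}\label{sig}
\partial_t\sigma+\dv(u\sigma)=-y\cdot\nabla\tilde\rho,\qquad
\partial_t\sigma^2+\dv(u\sigma^2)=-2\sigma\,y\cdot\nabla\tilde\rho .
\end{equation}
Define
\[
\mathcal N(\varphi)=\int(\sigma\g+f')\cdot\varphi-\int\rho\,(y\cdot\nabla\tilde v)\cdot\varphi-\int2(\mu(\rho)-\mu(\tilde\rho))D\tilde v:D\varphi .
\]
Subtract the equation of $\tilde v$ from \eqref{W2} and \eqref{rel}, and use $u\cdot\nabla\tilde v=y\cdot\nabla\tilde v$. For smooth time-independent $\varphi\in\V$, this gives
\begin{align}
\frac d{dt}\int\rho y\cdot\varphi+a_\rho(y,\varphi)&=\int\rho y\cdot(u\cdot\nabla\varphi)+\mathcal N(\varphi),\label{mom}\\
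\frac12\frac d{dt}\int\rho|y|^2+a_\rho(y,y)&\le\mathcal N(y).\label{en}
\end{align}
By elliptic regularity, $\tilde v\to\bar v$ in $C^1$ as $\delta\to0$. Hence, uniformly for small $\delta$,
\begin{equation}\label{gron}
\frac d{dt}\Big(\|\sigma\|^2+\int\rho|y|^2\Big)+c_0\|y\|_{H^1}^2\le C(\|z\|^2+\|f'\|^2).
\end{equation}
A refill does not increase $\|z\|$. So, for each $N$, Gr\"onwall's lemma bounds $z$ in $L^\infty(0,Nh;L^2)$ and $y$ in $L^2(0,Nh;H^1)$ by $C_N\|z(0)\|$. As in \eqref{last}, we also obtain
\begin{equation}\label{last2}
\|z(Nh)\|^2\le C\int_{(N-1)h}^{Nh}(\|z\|^2+\|f'\|^2)\,dt,
\end{equation}
with $C$ independent of $N$.

\emph{Step 2: passage to the limit.} Let $N>N_0$, to be fixed in Step 4. Suppose that (i) fails for every $\delta$. Then there are parameters $(\tilde\rho^n,\tilde G^n)\to(\bar\rho,G)$ and solutions violating (i), with $\eps_n=\|z^n(0)\|\to0$. By Step 1, $\eps_n>0$. Put
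\[
(\Sigma^n,Y^n)=z^n/\eps_n .
\]
These pairs are bounded in $L^\infty(L^2)$, the $Y^n$ are bounded in $L^2(H^1)$, and $\rho^n\to\bar\rho$ in $L^\infty(L^2)$.

By \eqref{sig} and \eqref{mom}, the functions $\int\Sigma^n\psi$ and $\int\rho^nY^n\cdot\varphi$ are equicontinuous on each period, for smooth $\psi$ and smooth $\varphi\in\V$. The second differs from $\int\bar\rho\,Y^n\cdot\varphi$ by $o(1)$, uniformly in time. Along a subsequence, therefore,
\[
(\Sigma^n,Y^n)(t)\rightharpoonup(\Sigma,Y)(t)\quad\text{in $L^2$ for every }t,
\]
both before and after each refill. With the $H^1$ bound, this gives $Y^n\to Y$ strongly in $L^2(0,Nh;L^2)$. Since $K$ has finite rank, the rescaled feedback forces converge strongly.

The products $y^n\Sigma^n$ and $y^n\otimes Y^n$ tend to zero in $L^\infty(L^1)$. So does
\[
\eps_n^{-1}\big(\mu(\rho^n)-\mu(\tilde\rho^n)\big)-\mu'(\tilde\rho^n)\Sigma^n=O(\eps_n|\Sigma^n|^2).
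\]
Also $(\mu(\rho^n)-\mu(\bar\rho))DY^n\to0$ in $L^2(L^1)$. Thus $(\Sigma,Y)$ solves \eqref{lin} in closed loop. In other words,
\begin{equation}\label{limit}
(\Sigma,Y)(kh)=(\M+\B K)^k(\Sigma,Y)(0),\qquad\|(\Sigma,Y)(0)\|\le1 .
\end{equation}

\emph{Step 3: $\Sigma^n(t)\to\Sigma(t)$ strongly for $t\ge N_0h$.} Since $\sigma^n$ is uniformly bounded,
\[
\|\sigma^n\|_{L^{12/5}}^2\le C\|\sigma^n\|^{5/3}\le C\eps_n^{5/3}.
\]
Since $H^1\subset L^6$, it follows that
\begin{equation}\label{conc}
\int|y^n||\Sigma^n|^2\le\eps_n^{-2}\|y^n\|_{L^6}\|\sigma^n\|_{L^{12/5}}^2\le C\eps_n^{2/3}\|Y^n\|_{H^1}.
\end{equation}
Let $\psi\ge0$ be a smooth solution of $\partial_t\psi+V\partial_1\psi=0$. Between refills, \eqref{sig} and \eqref{conc} give
\[
\frac d{dt}\int|\Sigma^n|^2\psi=-2\int\Sigma^n\,Y^n\cdot\nabla\tilde\rho^n\,\psi+o(1),
\]
where $o(1)$ tends to zero in $L^1(0,Nh)$. The limit $\Sigma$ satisfies the corresponding identity with no error term. The time integrals of the right-hand sides converge, because $Y^n$ converges strongly. Moreover $\int\Sigma^n\Sigma\psi\to\int\Sigma^2\psi$ at each time. Hence the defect
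\[
D_n(t)=\int|\Sigma^n-\Sigma|^2\psi
\]
changes by $o(1)$ between two refills. It does not increase at a refill. It vanishes after a refill at which $\psi$ is supported in $I\times\overline S$.

By \eqref{flush} and a partition of unity at time $N_0h$, the constant $1$ is a finite sum of such functions $\psi$, each supported in $I\times\overline S$ at one of the times $h,\dots,N_0h$. Summing their defects proves the claim.

\emph{Step 4: conclusion.} We can now pass to the limit in \eqref{last2}. By \eqref{limit} and Proposition~\ref{feedback},
\[
\limsup_{n\to\infty}\eps_n^{-1}\|z^n(Nh)\|\le C\|(\Sigma,Y)((N-1)h)\|\le C'r^N,
\]
where $C'$ is independent of $N$ and of the sequence. Fix $N>N_0$ so that $C'r^N<e^{-\beta Nh}\le\frac12$. This contradicts the choice of the sequence and proves (i).

For (ii) we argue in the same way, with $\eps_n$ the value of $\eps$ for which the statement fails when $\delta=1/n$. Since $\tilde\rho^n=1$, the norm $\|\sigma^n\|$ is nonincreasing, so $\|\Sigma^n(t)\|\le1/n$ for all $t$. Thus $\Sigma=0$, and Step 3 is not needed.
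\end{proof}

\subsection{Reaching a slow homogeneous flow}

\begin{lem}\label{enter}
There is $G_0>0$ with the following property. For all $R,\eps>0$ there is an open-loop control of finite duration, with force proportional to $be_1$, that brings every solution with $\|u(0)\|\le R$ within $\eps$ of $X(1,G_0)$. These solutions remain uniformly bounded in $L^2$.
\end{lem}
\begin{proof}
Write $X(1,G_0)=(1,v_0)$. Then $\|\nabla v_0\|_{L^\infty}\le CG_0$. We first apply Theorem~\ref{wash}, with $F=be_1$, to obtain $\|\rho-1\|\le\eps_1$. The velocity is then bounded in terms of $R$ and $\eps_1$.

Next we apply the constant force $G_0be_1$, with no refill. The norm of $\sigma=\rho-1$ is conserved. For $y=u-v_0$, \eqref{en} gives
\[
\frac12\frac d{dt}\int\rho|y|^2+c_0\|y\|_{H^1}^2\le CG_0\|y\|^2+C\eps_1\|y\|_{H^1}.
\]
If $G_0$ is small, independently of $R$ and $\eps_1$, we deduce that
\[
\frac d{dt}\int\rho|y|^2+c\int\rho|y|^2\le C\eps_1^2
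\]
with $c>0$. It remains to choose $\eps_1$ small and then to wait long enough.
\end{proof}

\subsection{Moving along a path of steady flows}

\begin{lem}\label{path}
Let $\alpha<\infty$. Let $P_0$ and $P_1$ be two pairs $(\bar\rho,G)$ with $\bar\rho$ smooth and $G>0$, and let $\eps>0$. There is $\eps'>0$ with the following property. For every $\eps''>0$, some control law of finite duration, at least $1$, brings every solution that starts within $\eps'$ of $X(P_0)$ to within $\eps''$ of $X(P_1)$.

Meanwhile the state stays within $\eps$ of $X([P_0,P_1])$, and the force stays within $\eps$, in $L^\infty$, of the pump forces of this segment. The forces belong to a finite dimensional space that depends only on $P_0$ and $P_1$.
\end{lem}
\begin{proof}
Every point of the segment $[P_0,P_1]$ is a smooth profile paired with a positive number. By compactness, the segment is covered by finitely many neighbourhoods given by Proposition~\ref{local}, say with $\beta=1$. Let $\delta$ be the smallest of their radii, and take $\eps'\le\delta$. Around each equilibrium of the segment, one of finitely many feedbacks then halves every distance $\le\eps'$ over a block of $N$ periods. During such a block, the distance and the feedback force are at most $C\eps'$. Choose $\eps'$ so that $C\eps'\le\eps$.

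Subdivide the segment so that consecutive equilibria are at most $\eps'/2$ apart, and run one block around each of them in turn. Each block starts within $\eps'$ of its own equilibrium. Finally, repeat the block around $X(P_1)$ as many times as needed.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition~\ref{local} at $(\rho_s,G)$ with the given $\beta$, and call $\delta$ its radius. If $R\le\delta$, we use the law \eqref{law}. Iterating (i) gives
\[
\|z(t)\|\le Ce^{-\beta t}\|z(0)\|.
\]

If $R>\delta$, apply Lemma~\ref{path} with $P_0=(1,G_0)$, $P_1=(\rho_s,G)$, $\eps=1$ and $\eps''=\delta$. We use Lemma~\ref{enter} to come within $\eps'$ of $X(P_0)$, then Lemma~\ref{path} to come within $\delta$ of the target, and then \eqref{law}. The duration of the first two phases, and the size of the solution during them, are bounded in terms of $R$. This gives the estimate. Using the law designed for $\lceil R\rceil$, we may take $C(\cdot)$ nondecreasing. The pump and the finitely many feedbacks involved do not depend on $R$, and they define $\mathcal F$.
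\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
Choose smooth profiles $\rho_j\to\rho_s$ in $L^2$, with $\rho_j=\rho_s$ if $\rho_s$ is smooth. Put $P_0=(1,G_0)$, and $P_j=(\rho_j,G+1/j)$ for $j\ge1$. Let $\eps'_j$ be given by Lemma~\ref{path} for the segment $[P_j,P_{j+1}]$ and $\eps=1/(j+1)$.

We use Lemma~\ref{enter} to come within $\eps'_0$ of $X(P_0)$. We then run through the segments in order, taking $\eps''=\eps'_{j+1}$ on the $j$-th one. The sets $X([P_j,P_{j+1}])$ shrink to the target, and their pump forces tend to $Gbe_1$. This proves the convergence.

It remains to prove the stability statement for smooth $\rho_s$. For $G>0$ we may use the laws of Theorem~\ref{main}. Let $G=0$ and fix $j\ge1$. Let $A(t)$ be smooth and nondecreasing, equal to $0$ near $t=0$ and to $1/j$ for $t\ge1$. Let $W(t,x')$ solve
\[
\rho_s\partial_tW-\dv(\mu(\rho_s)\nabla W)=A(t),\qquad\mu(\rho_s)\partial_nW+\alpha W=0\text{ on }\partial S,\qquad W(0)=0 .
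\]
Then $(\rho_s,We_1)$ is a smooth solution of \eqref{NS} with $f=A(t)be_1$. It converges to $X(P_j)$, and $0\le W\le C/j$ by the comparison principle. Choose $T_j$ such that this solution is within $\eps'_j/2$ of $X(P_j)$ at time $T_j$.

Inequality \eqref{rel} with $v=We_1$ yields \eqref{gron} for the difference with this solution. The only new term is $-\int\sigma\,\partial_tW\,y_1$, which is bounded by $C\|\sigma\|\|y\|$. Hence there is $R_j>0$ such that every solution with $\|z(0)\|\le R_j$ and this force satisfies $\|z(t)\|\le C/j$ on $[0,T_j]$ and ends within $\eps'_j$ of $X(P_j)$. From there we follow the segments of index $j,j+1,\dots$, and the bound $\|z(t)\|\le C/j$ persists. Since $j$ is arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{noslip}]
All refills use the density $1$, so $\|\rho-1\|$ never increases. Cover the interval between $G_0$ and $G$ by finitely many neighbourhoods from Proposition~\ref{local}. Let $\delta\le1$ be the smallest radius, and let $C$ be the largest constant.

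Take $0<\eps_1\le\delta$. By Lemma~\ref{enter} we first come within $\delta\eps_1$ of $X(1,G_0)$. From then on $\|\rho-1\|\le\delta\eps_1$, so (ii) applies with any $\eps\in[\eps_1,\delta]$. As in Lemma~\ref{path}, we move from $G_0$ to $G$ through equilibria at most $\delta/2$ apart, running one block around each. We then repeat the block around the target.

After finitely many repetitions, $\|y\|\le\eps_1$ at the start of every block. Therefore $\|z(t)\|\le2C\eps_1$ at all later times. Since $\eps_1$ is arbitrary and the feedbacks do not depend on it or on $R$, the theorem follows.
\end{proof}

\section{Further comments}\label{further}

(i) \textbf{The obstruction at a no-slip wall.} Let $\alpha=\infty$ and $\rho_s=1$. Suppose that $|\rho(0)-1|$ is bounded below near a point of $\Gamma\setminus\overline\omega$, and that some control achieves
\[
M=\int_0^\infty\|\nabla(u-v_s)\|_{L^\infty}\,dt<\infty .
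\]
The flow $v_s$ preserves the distance $\ell$ to the wall. Along a particle path we thus have $|\dot\ell|\le\|\nabla(u-v_s)\|_{L^\infty}\,\ell$, and so $\ell(t)\le e^M\ell(0)$. By time $t$ the particle has travelled at most $C(1+t)\ell(0)$. Hence the particles that start near the given point with $\ell(0)\le c/(1+t)$ have not reached $\omega$, and
\[
\|\rho(t)-1\|_{L^1}\ge\frac{c'}{1+t}.
\]
So the density cannot converge exponentially for such flows, even when the viscosity is constant.

(ii) \textbf{What remains open for no-slip walls.} Theorem~\ref{noslip} leaves an error $\eps$. Repeating its construction with $\eps\to0$, and waiting long enough between two repetitions, gives $\rho\to1$ in $L^2$, and $u\to v_s$ in $L^2$ outside a set of times of density zero. We do not know whether the exceptional times can be removed for an arbitrary viscosity ratio. This depends on whether a small pocket of fluid can stay trapped at the wall in a shear flow. Nor have we treated stratified targets with no-slip walls.

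(iii) \textbf{Other limitations.} We use a positive lower bound for the density, so vacuum is excluded. In the finite channel our controls act at both ends. For a stratified target, the profile used for refilling changes during the transient, so fluids of intermediate densities must be available.

\end{document}
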